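# Radiative Attenuation of Traveling Boussinesq Solitons by Periodic Bathymetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a soliton traveling over corrugations of small relative height $\epsilon$, in terrain-following coordinates. For the Boussinesq system of Ludu, Yu and Carstea we obtain the $O(\epsilon)$ solution and its wake in closed form, with no adjustable constants. That system is ill-posed, so for long times we use a Benney–Luke equation of the same asymptotic accuracy. We prove that its first-order solution remains valid near the soliton, with error $O(\epsilon^2)$, over times of order $\epsilon^{-2}$. On this time scale the soliton speed follows an autonomous equation, up to $O(\epsilon)$, whose rate is given by a Fermi golden rule. The rate is evaluated in the long-wave limit and shown to be generically positive. The attenuation law also holds almost surely for stationary ergodic random beds.

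## I. Introduction

A solitary wave crossing a corrugated seabed sheds a wake and slowly loses height. The wake has amplitude $O(\epsilon)$ and carries away energy at a rate $O(\epsilon^2)$. A finite change of the soliton therefore takes a time of order $\epsilon^{-2}$, far beyond the usual range of a perturbation series.

In [1], Ludu, Yu and Carstea treated this problem with the terrain-following Boussinesq model [2,3]. They expressed the $O(\epsilon)$ correction through path-ordered exponential series and matched it to a linear wake, choosing two constants by comparison with simulations. Their simulations show a decaying amplitude. Their analysis gives neither a rate for this decay nor an error bound.

Attenuation laws have been derived by asymptotic arguments for piecewise constant periodic beds [4] and for random media [5,6], and radiative losses are a classical subject of soliton perturbation theory [7]. The closest recent study is [8], where the $\epsilon^{-2}$ attenuation in a random Fermi–Pasta–Ulam–Tsingou lattice is obtained from a formal second-order expansion of the modulation equations.

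The rigorous results known to us concern other situations. They cover slowly varying bottoms for Korteweg–de Vries (KdV) solitons [9], a localized and slowly varying bottom for subsonic Boussinesq waves [10], a simplified model of a radiating wave [11], and KdV solitons whose energy is changed directly by forcing [12]. We know of no earlier proof of a radiative attenuation law on the $\epsilon^{-2}$ scale for a solitary wave in a periodic or random medium.

In the present paper we give such a proof. We use the weighted spaces of Pego and Weinstein [13] and the flat-bed linear theory of Mizumachi, Pego and Quintero [14]. Section II describes the models. Section III solves the first-order problem of [1] exactly. Section IV justifies the first-order solution of the well-posed model over long times, and Section V derives the attenuation law. Conclusions follow in Section VI.

## II. Boussinesq models over an uneven bed

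We start from Eqs. (5) of [1]. The scaling $\xi=\sqrt\beta\,hx$, $\tau=\sqrt{\beta h}\,t$, $z_s=hz/\alpha$, $u_s=\sqrt h\,u/\alpha$ turns them into

$$Mz_t+(Mu+zu)_x+\tfrac13(Mu)_{xxx}=0,\qquad Mu_t+z_x+uu_x=0. \tag{1}$$

Here $x$ is the coordinate in the conformal plane, and $M=1-\epsilon m(x)$ encodes the bed. Setting $Mu=\phi_x$ gives $z=-\phi_t-\phi_x^2/2M^2$ and

$$(M\phi_{tt}-\phi_{xx})-\tfrac13\phi_{xxxx}+\frac{\phi_x\phi_{xt}}{M}+\Big(\frac{\phi_t\phi_x}{M}\Big)_x+\Big(\frac{\phi_x^3}{2M^3}\Big)_x=0. \tag{2}$$

Short waves grow at unbounded rates in Eq. (2), so a well-posed replacement is needed for the initial-value problem. We fix $b>1/3$, drop the cubic term, and add $-b\,\partial_x^2[M^{-1}(M\phi_{tt}-\phi_{xx})]$. Under the Boussinesq balance $\alpha=O(\beta)$, both changes are of the order already neglected in Eq. (1). With $Y=(q,r)=(\phi_x,\phi_t)$ we obtain a terrain-following Benney–Luke system,

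$$q_t=r_x,\qquad B_\epsilon r_t=\partial_xA_\epsilon q-N_\epsilon(Y,Y), \tag{3}$$

where

$$B_\epsilon=M-b\partial_x^2,\quad A_\epsilon=1-\partial_x\Big(\frac bM-\frac13\Big)\partial_x,\quad N_\epsilon(Y,\tilde Y)=\frac{q\tilde r_x}{M}+\Big(\frac{q\tilde r}{M}\Big)_x .$$

We abbreviate Eq. (3) as $Y_t=L_\epsilon Y+f_\epsilon(Y)$ and put $a=b-\frac13$.

The linear part $L_\epsilon$ is skew for the product

$$\langle Y,\tilde Y\rangle_\epsilon=\int(qA_\epsilon\tilde q+rB_\epsilon\tilde r)\,dx,$$

and $\int\tilde rN_\epsilon(Y,\tilde Y)\,dx=0$. Hence the energy $E_\epsilon=\frac12\langle Y,Y\rangle_\epsilon$ is conserved. For small $\epsilon$ it is equivalent to the squared $H^1$ norm, and

$$B_\epsilon^{-1}\partial_xA_\epsilon q=\rho\,q_x+\frac1{3b}B_\epsilon^{-1}(Mq_x),\qquad \rho=\frac1M-\frac1{3b}\in(0,1). \tag{4}$$

Thus Eq. (3) is a linear hyperbolic system plus smoothing terms. For $m\in C^2_b$, the contraction argument and energy conservation give global $H^2$ solutions. These preserve exponential weights $e^{\sigma x}$ with $|\sigma|<b^{-1/2}$ when $\epsilon$ is small.

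## III. Perturbation of the integrable soliton by low corrugations

This section concerns Eq. (1). We multiply $x$ and $t$ by $2/\sqrt3$, which replaces the coefficient $1/3$ by $1/4$. For $\zeta=Mz$ and $v=Mu$,

$$\zeta_t+\Big(v+\frac{\zeta v}{M^2}+\frac{v_{xx}}4\Big)_x=0,\qquad v_t+\Big(\frac\zeta M+\frac{v^2}{2M^2}\Big)_x=0 .$$

With $y=x-ct$ and $s=\sqrt{c^2-1}$, the flat-bed soliton is

$$u_c=2w,\qquad z_c=2w(c-w),\qquad w=\frac{s^2}{c+\cosh 2sy}.$$

The function $T=w'/2w$ satisfies $T^2=(c-w)^2-1$ and $T'=-z_c$.

### A. The $O(\epsilon)$ solution in closed form

By linearity it suffices to treat one harmonic $m=e^{i\kappa x}$, $\kappa>0$. Writing $(\zeta,v)=(z_c,u_c)+\epsilon e^{i\kappa ct}Z(y)$, we find at first order

$$i\kappa cZ+(\mathsf FZ)'=g,\qquad g=-\big(2e^{i\kappa y}z_cu_c,\ e^{i\kappa y}(z_c+u_c^2)\big)', \tag{5}$$

where

$$\mathsf FZ=\big((u_c-c)Z_1+(1+z_c)Z_2+\tfrac14Z_2'',\ Z_1+(u_c-c)Z_2\big).$$

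Far from the soliton, a mode of wavenumber $k$ and phase speed $\lambda$ must obey

$$k(c-\lambda)=\kappa c,\qquad \lambda^2=1-k^2/4. \tag{6}$$

Its group velocity is $c_g=2\lambda-1/\lambda$. The real roots are parametrized by $k=2\sin\vartheta$, $\lambda=\cos\vartheta$ and $\kappa=2\sin\vartheta\,(1-c^{-1}\cos\vartheta)$. The last expression has a single maximum $\kappa_*$ on $(0,\pi)$. For $\kappa\ne\kappa_*$, Eq. (6) has four simple roots. Two of them are real if $\kappa<\kappa_*$, and none is real if $\kappa>\kappa_*$.

For each root, the squared eigenfunction of Kaup's spectral problem [15] is elementary:

$$H(y)=e^{iky}\big[\lambda(c-w)-1+\tfrac{ik}2T\big].$$

Put $\tilde H(y)=H(-y)$. Substitution, using the identities for $T$, shows that

$$\Psi=\big(((\lambda-w)H)',\,H'\big),\qquad \Psi^*=\big(\tilde H,\,(\lambda-w)\tilde H\big)$$

solve the homogeneous Eq. (5) and its transpose, respectively. Consequently the flux

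$$\mathcal J(Z)=\Psi^*\!\cdot\mathsf FZ-\tfrac14(\tilde H'Z_2'-\tilde H''Z_2)$$

satisfies $\mathcal J(Z)'=\Psi^*\!\cdot g$.

Label the roots by $j$. Each $\mathcal J_j(\Psi_l)$ is constant. It also equals $e^{i(k_l-k_j)y}$ times a function with finite limits at $\pm\infty$, so it vanishes for $l\neq j$. For $l=j$, the limit $y\to\infty$ gives

$$n_j=2ik_j(\lambda_j-c)^2(2\lambda_j^2-c\lambda_j-1)\neq0 .$$

Variation of constants now yields the unique bounded outgoing solution,

$$Z(y)=\sum_{j=1}^4\frac{\Psi_j(y)}{n_j}\int_{y_j}^y\Psi_j^*\cdot g\;dy'. \tag{7}$$

Here $y_j=+\infty$ if $\operatorname{Im}k_j<0$, or if $k_j$ is real with $c_g<c$. Otherwise $y_j=-\infty$. Equation (7) replaces the iterated series of [1] by four integrals of elementary functions, for every $c>1$.

### B. Scattered waves

Each real root produces a wave train, whose strength is set by $\mathcal I=\int_{\mathbb R}\Psi^*\!\cdot g\,dy$. This integral is evaluated in the Appendix. With $\ell=\lambda/c$, $n=\kappa-k$ and $\theta=\operatorname{arccosh}c$,

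$$\mathcal I=\frac{ik}4(\ell-1)^2\mathcal A,\qquad \mathcal A=\big[(\lambda^2-1)\Xi+6c^2\big]\hat u_c(n)-c\,\Xi\,\hat z_c(n), \tag{8}$$

where

$$\Xi=c^2\ell(\ell^3-2\ell^2+\ell-4)-(\ell+1)(\ell-3),$$

$$\hat u_c(n)=\frac{2\pi\sin(n\theta/2s)}{\sinh(\pi n/2s)},\qquad \hat z_c(n)=\frac{\pi n\cos(n\theta/2s)}{\sinh(\pi n/2s)} .$$

For real $k$ we have $|H|\to|\lambda-c|$ at infinity. By Eq. (7), the elevation of the train therefore has amplitude $\epsilon\kappa|\mathcal A|/(8c|c-c_g|)$. Its energy density is the square of this amplitude, and it leaves the soliton at relative speed $|c-c_g|$. The radiated power is thus $\epsilon^2\gamma^{\rm KB}$, with

$$\gamma^{\rm KB}=\sum_{k\ \rm real}\frac{\kappa^2\mathcal A^2}{64c^2|c-c_g|}. \tag{9}$$

The wake is selected by the Doppler relation (6). The condition $\lambda=c$ used in [1] has no real solution for $c>1$. Equations (7)–(9) are exact for the linear problem (5), but reading Eq. (9) as a nonlinear decay rate is only formal, because Eq. (1) is ill-posed.

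## IV. Long-time evolution of the perturbed soliton

We return to Eq. (3), in the units of Section II. Its flat-bed solitons are

$$Y_c=(q_c,r_c),\quad r_c=-cq_c,\quad q_c=\frac{c^2-1}{c}\operatorname{sech}^2\frac{\mu_cy}2,\quad \mu_c^2=\frac{c^2-1}{bc^2-a}.$$

Their energy

$$\mathcal E(c)=\frac4{15}\Big(\frac{c^2-1}{c}\Big)^2\Big[\frac{5(1+c^2)}{\mu_c}+(a+bc^2)\mu_c\Big]$$

has positive derivative. The linearized operator is $\mathcal L_c=c\partial_y+L_0+V_c$, with $V_c=f_0'(Y_c)$. We write $H^j_\sigma$ for the space with norm $\|\psi\|_{j,\sigma}=\|e^{\sigma y}\psi\|_{H^j}$, and $L^2_\sigma=H^0_\sigma$. Let $P_c$ be the spectral projection onto $\operatorname{span}\{Y_c',\partial_cY_c\}$, and let $Q_c=1-P_c$.

We call $c$ *stable* if $\mathcal L_c$ has no nonzero eigenvalue in the closed right half-plane. By [14], all speeds in some interval $(1,c_*)$ are stable. On a compact interval $I$ of stable speeds, and for $0<\sigma<\min_I\mu_c$,

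$$\|e^{t\mathcal L_c}Q_c\psi\|_{j,\sigma}\le Ce^{-\nu t}\|\psi\|_{j,\sigma},\qquad j=0,1. \tag{10}$$

Details are in the Appendix.

### A. The first-order solution and its validity

Inserting the soliton into Eq. (3) leaves the residual $\epsilon F_c[m]+O(\epsilon^2)$, where

$$F_c[m]=\Big(0,\ B_0^{-1}\big[c^2mq_c'-b(mq_c')''+cmq_cq_c'+c(mq_c^2)'\big]\Big).$$

Write $m_X(y)=m(X+y)$. The first-order response, and the power it absorbs, are

$$W_c[m]=\int_0^\infty e^{s\mathcal L_c}Q_cF_c[m_{-cs}]\,ds,\qquad \Pi_c[m]=\big\langle W_c[m],\,V_cW_c[m]+Q_cF_c[m]\big\rangle_0 . \tag{11}$$

By Eq. (10), $W_c[m]$ is bounded in $H^1_\sigma$.

**Theorem 1.** *Let $I$ be a compact interval of stable speeds, let $c_0$ be an interior point, and let $0<2\sigma<\min_I\mu_c$. There are positive constants $\epsilon_0,\delta,T_0,\nu,C$ with the following property. For $0<\epsilon<\epsilon_0$ and any $m$ with $\|m\|_{C^2}\le1$, the solution of Eq. (3) with $Y(0)=Y_{c_0}$ has the form*

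$$Y=Y_{c(t)}(y)+\psi,\qquad y=x-X(t),\qquad P_{c(t)}\psi=0,$$

*up to the first time $t_*$ at which $c$ reaches an end of $I$ or $\|\psi\|_\infty$ reaches $\delta$. Moreover $t_*\ge T_0\epsilon^{-2}$, and for $t<t_*$,*

$$\|\psi\|_{1,\sigma}+|\dot c|+|\dot X-c|\le C\epsilon, \tag{12}$$

$$\|\psi-\epsilon W_c[m_X]\|_{0,\sigma}\le C(\epsilon^2+\epsilon e^{-\nu t}), \tag{13}$$

$$\Big|\mathcal E(c(t))-\mathcal E(c_0)+\epsilon^2\!\int_0^t\Pi_{c(s)}[m_{X(s)}]\,ds\Big|\le C(\epsilon+\epsilon^3t). \tag{14}$$

No periodicity is assumed. The proof occupies the next two subsections.

### B. Stability estimates

The implicit function theorem provides $C^1$ functions $c(t)$ and $X(t)$ as long as $\|\psi\|_{1,\sigma}$ is small. At fixed $x$,

$$\psi_t=L_\epsilon\psi+f_\epsilon'(Y_c)\psi+f_\epsilon(\psi)+\epsilon F_c[m_X]+\epsilon^2S+\Theta, \tag{15}$$

where $\Theta=(\dot X-c)Y_c'-\dot c\,\partial_cY_c$. The residuals $F_c$ and $S$ are bounded in $H^1_{\sigma'}$ for all $|\sigma'|\le\sigma$.

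From now on $\sigma'$ denotes either $\sigma$ or $\sigma/2$. Since $f_\epsilon$ is quadratic and $B_\epsilon^{-1}$ gains two derivatives,

$$\|f_\epsilon(\psi)\|_{1,\sigma'}\le C\delta\|\psi\|_{1,\sigma'},\qquad \|f_\epsilon(\psi)\|_{1,\sigma}\le C\|\psi\|_{1,\sigma/2}^2 . \tag{16}$$

Using Eq. (4), we can rewrite Eq. (15) as $\psi_t=(L_0+V_c)\psi+\epsilon F_c+\Theta+\mathcal R$, with

$$\|\mathcal R\|_{0,\sigma'}\le C\big(\epsilon^2+\epsilon\|\psi\|_{1,\sigma'}+\|f_\epsilon(\psi)\|_{0,\sigma'}\big). \tag{17}$$

Let $\mathcal N(t)$ be the supremum of $\|\psi\|_{1,\sigma}+\|\psi\|_{1,\sigma/2}$ over $[0,t]$. We assume $\mathcal N\le K\epsilon$ and improve this bound. We take $K\delta\le1$, $\epsilon\le\delta$ and $K\epsilon$ small, so that $\|\mathcal R\|_{0,\sigma'}\le C\epsilon$. Until $K$ is fixed, the constants $C$ do not depend on it.

*Modulation.* We differentiate $P_c\psi=0$ in the moving frame and use $P_c\mathcal L_c\psi=0$. This gives

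$$\Theta+(\dot X-c)P_c\psi_y+\dot c\,(\partial_cP_c)\psi=-P_c(\epsilon F_c+\mathcal R). \tag{18}$$

Since $Y_c'$ and $\partial_cY_c$ are independent, $|\dot c|+|\dot X-c|\le C\epsilon$.

*The undifferentiated norm.* The speed may drift by a finite amount, so we freeze the frame at the final time. This is a variant of the recentering method of [14]. Fix $t$, and put

$$c_1=c(t),\qquad X_1(s)=X(t)-c_1(t-s),\qquad t_0=\max(0,\,t-\epsilon^{-1/2}).$$

For $t_0\le s\le t$ we have

$$|c(s)-c_1|+|X(s)-X_1(s)|\le C\epsilon(1+t-s)^2\le C. \tag{19}$$

Hence the weighted norms centered at $X(s)$ and at $X_1(s)$ are uniformly equivalent. In the coordinate $x-X_1(s)$,

$$\partial_s\psi=\mathcal L_{c_1}\psi+\epsilon F_{c_1}[m_{X_1(s)}]+\Theta+\mathcal R+\mathcal R_1 .$$

The term $\mathcal R_1$ arises from changing the speed and center of the soliton profile in $V_c$ and $F_c$. These depend smoothly on both parameters, and $Q_{c_1}$ annihilates $Y_{c_1}'$ and $\partial_cY_{c_1}$. Therefore Eq. (19) implies

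$$\|\mathcal R_1\|_{0,\sigma'}+\|Q_{c_1}\Theta\|_{0,\sigma'}\le C\epsilon(\epsilon+\mathcal N)(1+t-s)^2 .$$

We apply $Q_{c_1}$ and Duhamel's formula on $[t_0,t]$, noting that $Q_{c_1}\psi(t)=\psi(t)$. The decay in Eq. (10) absorbs the polynomial factor. The initial term vanishes if $t_0=0$, and is $O(e^{-\nu/\sqrt\epsilon}\mathcal N)$ otherwise. The forcing term is $\epsilon$ times the integral in Eq. (11), truncated at $t-t_0$. Thus

$$\|\psi(t)-\epsilon W_{c_1}[m_{X(t)}]\|_{0,\sigma'}\le C\Big[\epsilon e^{-\nu t}+\epsilon(\epsilon+\mathcal N)+\sup_{s\le t}\|\mathcal R\|_{0,\sigma'}\Big]. \tag{20}$$

In particular, $\|\psi\|_{0,\sigma'}\le C\epsilon$.

*The derivative.* The bed changes the principal part of the equation, which costs one derivative in Eq. (17). We recover it by a damping estimate of the type used for relaxation shocks [16]. Write $\psi=(q,r)$. By Eqs. (4), (15) and (16),

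$$q_t=r_x+h_1,\qquad r_t=\rho q_x+h_2,$$

$$\|h\|_{1,\sigma'}\le C(\epsilon+\|\psi\|_{0,\sigma'}+\delta\mathcal N)\le C\epsilon .$$

For $\mathcal D=\int e^{2\sigma'y}(\rho q_x^2+r_x^2)\,dx$, integration by parts gives

$$\dot{\mathcal D}=-2\sigma'\dot X\mathcal D-4\sigma'\!\int e^{2\sigma'y}\rho q_xr_x\,dx+2\!\int e^{2\sigma'y}(\rho q_xh_{1x}+r_xh_{2x})\,dx .$$

Since $\rho<1$, it follows that

$$\dot{\mathcal D}\le-2\sigma'(\dot X-1)\mathcal D+C\epsilon\,\mathcal D^{1/2}.$$

The soliton is supercritical, so $\dot X-1$ has a positive lower bound and $\mathcal D\le C\epsilon^2$.

We have shown that $\mathcal N\le C_1\epsilon$, with $C_1$ independent of $K$. We choose $K=2C_1$, then $\delta=1/K$, then $\epsilon_0$ small. By continuity, the assumed bound holds up to $t_*$, and Eq. (12) follows.

The second inequality in Eq. (16) now gives $\|\mathcal R\|_{0,\sigma}\le C\epsilon^2$. This is why two weights are needed: the nonlinearity is $O(\epsilon^2)$ in the stronger one, even when the total wake energy is not $o(1)$. Equation (20) then yields Eq. (13), and Eq. (18) yields

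$$\Theta=-\epsilon P_cF_c[m_X]+O(\epsilon^2). \tag{21}$$

### C. Energy balance

Linearizing the identity $\langle Y,c\partial_yY+L_0Y+f_0(Y)\rangle_0=0$ at $Y_c$ shows that $\langle Y_c,\mathcal L_c\,\cdot\,\rangle_0=0$. The remainder $\psi=Q_c\psi$ lies in the range of $\mathcal L_c$, so $\langle Y_c,\psi\rangle_0=0$. Conservation of the quadratic energy then gives

$$\mathcal E(c(t))+E_\epsilon(\psi)=\mathcal E(c_0)+O(\epsilon). \tag{22}$$

The terms $L_\epsilon\psi$ and $f_\epsilon(\psi)$ in Eq. (15) do no work on $\psi$. Hence

$$\frac{d}{dt}E_\epsilon(\psi)=\int\frac qM\,(r_cr_x-r_c'r)\,dx+\langle\psi,\epsilon F_c+\epsilon^2S+\Theta\rangle_\epsilon . \tag{23}$$

Every term on the right is localized at the soliton, so the weighted norms control it because $2\sigma<\mu_c$.

We now replace $M$ by $1$, $\Theta$ by Eq. (21), and $\psi$ by $\epsilon W_c[m_X]$. Whenever a derivative falls on $\psi-\epsilon W_c$, we integrate by parts, so that only the norm in Eq. (13) is needed. The result is

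$$\frac d{dt}E_\epsilon(\psi)=\epsilon^2\Pi_c[m_X]+O(\epsilon^3+\epsilon^2e^{-\nu t}).$$

Integration and Eq. (22) give Eq. (14).

Finally, these relations imply

$$\|\psi\|_\infty^2\le CE_\epsilon(\psi)\le C\epsilon^2t,\qquad |c-c_0|\le C(\epsilon+\epsilon^2t).$$

Neither stopping condition can be met before $T_0\epsilon^{-2}$ if $T_0$ is small enough. This proves Theorem 1. ∎

## V. Results and discussion

### A. The attenuation law

Let $\omega(k)=k\hat S(k)$, with $\hat S=[(1+ak^2)/(1+bk^2)]^{1/2}$, be the flat-bed dispersion relation. Since $0<\omega'\le1<c$, each of the equations

$$ck_\pm\mp\omega(k_\pm)=c\kappa$$

has exactly one real root. The upper sign describes a forward wave and the lower sign a backward wave.

For $m=e^{i\kappa y}$, put $W=W_c[m]$ and $G=V_cW+Q_cF_c[m]$. The function $G$ lies in $H^1_\sigma\cap H^1_{-\sigma}$. With the transform $\hat G(k)=\int Ge^{-iky}dy$, let $G^\pm=\hat G_2\mp\hat S\hat G_1$, and define

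$$\gamma_c(\kappa)=\frac14\sum_\pm\frac{(1+bk_\pm^2)\,|G^\pm(k_\pm)|^2}{c\mp\omega'(k_\pm)}\ \ge0 . \tag{24}$$

For a periodic bed $m=\sum m_ne^{i\kappa_nx}$ we set

$$\Gamma(c)=\sum_n|m_n|^2\gamma_c(\kappa_n).$$

For a stationary ergodic random bed with covariance $\int e^{i\kappa y}d\Sigma(\kappa)$, we set $\Gamma(c)=\int\gamma_c\,d\Sigma$. In both cases we assume $\|m\|_{C^2}\le1$.

**Theorem 2.** *In the setting of Theorem 1, let $\bar c:[0,T_1]\to I$ solve*

$$\frac{d}{dT}\mathcal E(\bar c)=-\Gamma(\bar c),\qquad\bar c(0)=c_0. \tag{25}$$

*For a periodic bed,*

$$|c(t)-\bar c(\epsilon^2t)|\le C\epsilon\qquad\text{for }0\le t<\min(t_*,T_1\epsilon^{-2}).$$

*For an ergodic random bed, the supremum of this difference over the same interval tends to zero almost surely as $\epsilon\to0$.*

*Proof.* We first identify the mean of $\Pi_c$. Inserting the Fourier or spectral representation of $m$ into Eq. (11) reduces this to computing $\operatorname{Re}\langle W,G\rangle_0$ for a single harmonic, with the Hermitian product.

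In that case $(i\kappa c-c\partial_y-L_0)W=G$. On the line $\operatorname{Im}k=\sigma$ this reads

$$W^\pm=\frac{G^\pm}{iD_\pm},\qquad D_\pm=c(\kappa-k)\pm\omega(k).$$

Parseval's identity gives

$$\langle W,G\rangle_0=\frac1{4\pi}\sum_\pm\int_{\operatorname{Im}k=\sigma}(1+bk^2)\,\frac{G^\pm(k)\,\overline{G^\pm(\bar k)}}{iD_\pm(k)}\,dk .$$

By Eq. (A1), $\operatorname{Re}(iD_\pm)>0$ for $0<\operatorname{Im}k\le\sigma$. We lower the contour to the real axis, where $\operatorname{Re}(iD_\pm)^{-1}$ tends to $\pi$ times the Dirac mass at $D_\pm=0$. This gives Eq. (24), so the mean of $\Pi_c[m_X]$ is $\Gamma(c)$.

Next we show that $\Pi_c[m]$ is Lipschitz in $c$, uniformly in $m$. The function $X\mapsto W_c[m_X]$ and its derivative $W_c[m'_X]$ are bounded in $H^1_\sigma$, and

$$c\,\partial_XW_c=\mathcal L_cW_c+Q_cF_c[m_X].$$

The difference $\Delta=W_c-W_{c'}$ therefore satisfies $(c\partial_X-\mathcal L_c)\Delta=O(|c-c'|)$ and $P_c\Delta=O(|c-c'|)$ in $L^2_\sigma$. Equation (10) gives $\|\Delta\|_{0,\sigma}\le C|c-c'|$. This suffices, by the integration by parts used after Eq. (23).

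For a periodic bed, $c$ changes by $O(\epsilon)$ while the soliton crosses one period, and $\dot X=c+O(\epsilon)$. Each full period thus contributes $O(\epsilon)$ to $\int(\Pi_c-\Gamma)\,ds$. Equation (14) becomes

$$\mathcal E(c(t))=\mathcal E(c_0)-\epsilon^2\int_0^t\Gamma(c(s))\,ds+O(\epsilon+\epsilon^3t),$$

and Gronwall's inequality gives the claim.

For a random bed, Birkhoff's theorem gives, almost surely,

$$\frac1L\int_0^L\Pi_c[m_X]\,dX\to\Gamma(c)$$

for all rational $c\in I$. By the Lipschitz bound the convergence is uniform on $I$. Divide the time interval into $N$ equal blocks. On each block $c$ varies by $O(\epsilon+1/N)$, by Eq. (14). Freezing $c$ on each block shows that

$$\epsilon^2\!\int_0^t(\Pi_c-\Gamma)\,ds=O(\epsilon+1/N)+N\,o(1).$$

We let $\epsilon\to0$, then $N\to\infty$, and apply Gronwall's inequality. ∎

### B. The long-wave limit

Write $\mu=\mu_c$. We show that, as $\mu\to0$ with $\kappa/\mu$ in a compact subset of $(0,\infty)$,

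$$\gamma_c(\kappa)=\frac{\pi^2\kappa^4}{72\sinh^2(\pi\kappa/2\mu)}\,\big[1+O(\mu^{2/3})\big]. \tag{26}$$

Let $F=F_c[e^{i\kappa y}]$, $\tilde W=(i\kappa c-\mathcal L_c)^{-1}F$ and $\tilde G=F+V_c\tilde W$. The difference $\tilde W-W$ is a localized neutral mode. Hence $\tilde G^\pm-G^\pm=iD_\pm(\tilde W-W)^\pm$ vanishes at $k_\pm$, and we may use $\tilde G$ in Eq. (24). It satisfies

$$\tilde G=F+V_cR_0\tilde G,\qquad R_0=(i\kappa c-c\partial_y-L_0)^{-1}.$$

Take $\sigma=\mu/4$, and let $k$ lie on the line $\operatorname{Im}k=\sigma$. For the backward branch, Eq. (A1) and $\operatorname{Re}\hat S>0$ give $|k/D_-|\le C$. For the forward branch we distinguish three ranges, with $\eta$ a small constant.

1. If $|k|\le\eta\mu^{1/3}$, then $|ck-\omega|\le C|k|^3$, and so $|D_+|\ge\kappa/2$.
2. If $\eta\mu^{1/3}\le|k|\le1$, then Eq. (A1) gives $|D_+|\ge\mu|k|^2/C$.
3. If $|k|\ge1$, then $|D_+|\ge|k|/C$.

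In all cases $|k/D_\pm|\le C\mu^{-4/3}$.

The operator $V_c$ is $B_0^{-1}$ applied to terms of the form $q_c\partial_y$ and $q_c'$. We have $q_c=O(\mu^2)$, $|q_c'|\le\mu q_c$ and $\|e^{-\sigma y}q_c\|_{L^2}=O(\mu^{3/2})$. Therefore $V_cR_0$ has norm $O(\mu^{2/3})$ on $L^2_\sigma$, and norm $O(\mu^{1/6})$ from $L^2_\sigma$ to $L^1$. Since $\|F\|_{0,\sigma}=O(\mu^{5/2})$, a Neumann series gives $\|\tilde G-F\|_{L^1}=O(\mu^{8/3})$.

Up to $O(\mu^4)$ in $L^1$, $F$ equals $(0,B_0^{-1}e^{i\kappa y}q_c')$. It follows that

$$\tilde G^\pm(k_\pm)=\frac{i(k_\pm-\kappa)\,\hat q_c(k_\pm-\kappa)}{1+bk_\pm^2}+O(\mu^{8/3}),\qquad \hat q_c(n)=\frac{4\pi(bc^2-a)\,n}{c\sinh(\pi n/\mu)} .$$

For the forward wave, $k_+\asymp\mu^{1/3}$ and $c-\omega'(k_+)\asymp\mu^{2/3}$. The factor $\hat q_c$ is then exponentially small, and this wave contributes $O(\mu^{14/3})$. For the backward wave, $k_-=\kappa/2+O(\mu^3)$ and $c+\omega'=2+O(\mu^2)$. Thus

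$$\gamma_c=\frac{\kappa^2}{32}\,\hat q_c(\kappa/2)^2+O(\mu^{14/3}),$$

which is Eq. (26).

The leading term is independent of $b$. It is the Born reflection of the soliton spectrum, the mechanism behind the asymptotic theories [5,6]. It also agrees with the independent calculation of Section III. For the backward root there, $\ell\to-1$, $\Xi\to8$ and $\mathcal A\sim-2\hat u_c$, so its term in Eq. (9) becomes $\kappa^2\hat u_c(\kappa/2)^2/32$.

For the bed used in [1], $m=m_0\cos\kappa x$ with $\kappa=2\sqrt\beta\,h$ and $m_0=\kappa/\sinh\kappa$. Let $\mathsf a=(\bar c^2-1)/\bar c$ be the amplitude relative to the depth. To leading order, $\mu^2=3\mathsf a$ and $d\mathcal E/d\mathsf a=4\sqrt{\mathsf a/3}$. For $\kappa\asymp\sqrt{\mathsf a}$, Eq. (25) therefore reads

$$\frac{d\mathsf a}{dt}=-\frac{\pi^2\epsilon^2m_0^2\,\kappa^4}{192\sqrt{3\mathsf a}\,\sinh^2\!\big(\pi\kappa/2\sqrt{3\mathsf a}\big)}\,\big[1+O(\mathsf a^{1/3})\big]. \tag{27}$$

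The first-order KdV argument of [1] gives no amplitude change for this bed. Equation (27) shows that the loss occurs at second order and goes mainly into backward waves, which a one-way equation omits.

### C. Positivity of the rate

The function $\tilde G$ depends analytically on $(c,\kappa)\in(1,c_*)\times(0,\infty)$, because $\mathcal L_c$ is an analytic family with fixed domain and $i\kappa c$ lies in its resolvent set. The roots $k_\pm$ are analytic as well. Hence $\gamma_c(\kappa)$ is real-analytic, and by Eq. (26) it is not identically zero.

Choose $c_1$ such that $\gamma_{c_1}\not\equiv0$. Its zeros form a discrete set of wavenumbers. For every other $\kappa$, the function $c\mapsto\gamma_c(\kappa)$ has only isolated zeros. Thus, if a periodic bed has one harmonic outside that discrete set, then $\Gamma(c_0)>0$ for all but isolated $c_0\in(1,c_*)$. By Theorem 2, the soliton then loses a fraction of its amplitude that stays bounded away from zero as $\epsilon\to0$.

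## VI. Conclusions

We have solved the first-order problem of [1] exactly, including the wavenumbers and amplitudes of the wake. For a well-posed model of the same accuracy, we have proved that the first-order solution stays valid near the soliton while the soliton itself changes by a finite amount. This change obeys Eq. (25).

The results have three limits. First, Theorems 1 and 2 concern Eq. (3), and not the ill-posed system (1) or the Euler equations. Second, they are unconditional for $1<c_0<c_*$, while faster solitons require the spectral stability hypothesis. Their constants are not uniform as $c_0\to1$. Third, the guaranteed time $T_0\epsilon^{-2}$ may cover only a small part of the total decay. The law continues to hold on any longer interval $T_1\epsilon^{-2}$ while $c\in I$ and the wake stays below the fixed height $\delta$, but we have not excluded a later focusing of the wake.

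## Appendix. Solitons over a flat bed

**Linear theory for Eq. (3).** We use the following results of [14], Sections 2 and 3, valid for $c>1$ and $0<\sigma<\mu_c$.

1. $\mathcal L_c$ generates a $C^0$ group on $L^2_\sigma$, with domain $H^1_\sigma$. Its essential spectrum lies strictly in the left half-plane, and $0$ is an eigenvalue of multiplicity two.
2. If $c$ is stable, then $e^{t\mathcal L_c}Q_c$ decays exponentially on $L^2_\sigma$.
3. For fixed $\hat\sigma\in(0,\sqrt3)$, all $c$ close enough to $1$ are stable in the weight $\sigma=\hat\sigma\sqrt{2(c-1)}$.
4. For $k=k_1+i\sigma$, one has $\operatorname{Re}\hat S>0$ and

$$-\operatorname{Im}D_-\ge\sigma c,\qquad -\operatorname{Im}D_+\ge\sigma\Big[c-1+\frac{k_1^2-\sigma^2}{6\,(1+b(k_1^2-\sigma^2))}\Big]>0 . \tag{A1}$$

Stability does not depend on the weight. Indeed, an eigenfunction with $\operatorname{Re}\Lambda\ge0$ satisfies $\psi=(\Lambda-c\partial_y-L_0)^{-1}V_c\psi$, and $V_c\psi$ belongs to every admissible weighted space. For the same reason the resolvents, and hence $P_c$, agree for different weights. The projection $P_c$ is analytic in $c$.

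To obtain Eq. (10) uniformly, fix $c$ and choose $t_1$ with $\|e^{t_1\mathcal L_c}Q_c\|\le1/4$. In the frame of speed $c$, the linearization at speed $c'$ differs from $\mathcal L_c$ by a bounded operator of size $O(|c'-c|)$ on $[0,t_1]$. Changing frame multiplies the norm by $e^{O(|c'-c|)}$. Hence $\|e^{t_1\mathcal L_{c'}}Q_{c'}\|\le1/2$ for $c'$ near $c$. Iteration and compactness of $I$ give the case $j=0$. Commuting with $\mathcal L_c$ gives $j=1$.

**Evaluation of Eq. (8).** Put $p=-ik/2$, so that $p^2=\lambda^2-1$ and $in=2p\ell$. Integration by parts and the identities for $T$ give

$$\mathcal I=\int e^{i\kappa y}\big[2z_cu_c\tilde H'+(z_c+u_c^2)((\lambda-w)\tilde H)'\big]dy=4\int e^{iny}\sum_{j=1}^5(t_jT+p\,d_j)\,w^j\,dy,$$

with

$$(t_j)=\big(c\lambda p^2,\ (2c+\lambda)p^2-\lambda c^2,\ -6p^2-3\lambda c,\ 6\lambda,\ 0\big),$$

$$(d_j)=\big(c\lambda(\lambda c-1),\ 2\lambda c^2-c^3-2c-\lambda,\ 6-8\lambda c-2c^2-\lambda^2,\ 6\lambda+9c,\ -6\big).$$

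Let $J_j=\int e^{iny}w^j\,dy$. Since $(w^j)'=2jTw^j$, we have

$$\mathcal I=4p\sum_j(d_j-\ell t_j/j)J_j .$$

Transforming $(w^j)''$ gives the recurrence

$$j(j+1)J_{j+2}=j(2j+1)cJ_{j+1}+(p^2\ell^2-j^2s^2)J_j .$$

Eliminating $J_5$, $J_4$ and $J_3$ in turn leaves

$$\mathcal I=-p(\ell-1)^2\big\{[(\lambda^2-c^2-1)\Xi+6c^2]J_1+c\,\Xi J_2\big\}.$$

With $\hat u_c=2J_1$ and $\hat z_c=2(cJ_1-J_2)$, this is Eq. (8). The two transforms follow from

$$u_c=s\big[\tanh(sy+\tfrac\theta2)-\tanh(sy-\tfrac\theta2)\big],\qquad z_c=\tfrac{s^2}2\sum_\pm\operatorname{sech}^2(sy\pm\tfrac\theta2).$$
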